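# The Price of Non-negativity in Information Decomposition with Any Number of Sources

Claude

*Autonomous unpublished manuscript*

## Abstract

When several sources carry information about a common target, partial information decomposition asks how much of it is shared and how much is unique to one source. The original decomposition of Williams and Beer is non-negative for any number of sources, but it declares two independent $m$-bit strings completely redundant about their concatenation. Later impossibility theorems show that a non-negative decomposition cannot make this redundancy exactly zero.

They leave open whether it can be made small and, more generally, how much freedom non-negativity allows. For decompositions that do not depend on how outcomes are labelled, we prove

- a bound that is tight up to a constant factor: every non-negative decomposition leaves each string less than $4/3$ bits of unique information, however large $m$ is;
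- a rigidity theorem: on $m$ copies of a system whose target determines the sources, no non-negative decomposition reports less redundancy than that of Williams and Beer, up to $O(\log m)$;
- a characterization: minimum mutual information is the only non-negative redundancy that is concave and extensive.

The proofs rest on Kong's volume method, which measures an object by the volume of the objects below it. A non-negative decomposition is a density for which this volume equals Shannon's mutual information. We show that all such densities obey a Poincaré inequality, which forces the lower sets of independent sources to nearly coincide.

## 1 Introduction

Suppose Alice and Bob each hold a report about the same unknown target. Mutual information tells us how much each report says, but not whether they say the same thing. Partial information decomposition [22] addresses this by splitting the information of $n$ sources into *atoms*, one for each pattern of who can access it. For the atoms to be amounts of information, they should be non-negative.

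The standard test is the *copy gate*. Alice and Bob hold independent uniform $m$-bit strings $B_1,B_2$, and the target is $Y=(B_1,B_2)$. We expect no redundancy, and $m$ unique bits for each of them. The non-negative measure $I_{\min}$ of Williams and Beer [22] reports $m$ redundant bits and no unique ones, exactly as if Bob had copied Alice. Harder, Salge and Polani [8] objected that it detects the same *amount* of information rather than the same information.

Rauh, Bertschinger, Olbrich and Jost [19] proved that the defect cannot be removed entirely. Their three-source example forces a third of each string to be redundant (Lemma 2.3). This leaves room for a compromise: a non-negative decomposition in which a fixed fraction of each string is unique, so that independent and identical sources differ at first order. We settle whether such a compromise exists. It does not, and the obstruction extends far beyond the copy gate.

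- **The copy gate.** The largest unique information that a non-negative decomposition can assign is exactly $2/3$ bit for $m=1$. For every $m$ it lies between $0.23$ and $4/3$ bits (Theorem 2.4, Proposition 2.7).
- **Sources determined by the target.** On $m$ independent copies of such a system, every non-negative redundancy lies between $I_{\min}-O(\log m)$ and the minimum mutual information $I_{\mathrm{MMI}}$ (Corollary 3.3). Both $I_{\min}$ and $I_{\mathrm{MMI}}$ are non-negative, so this determines the possible range up to $O(\log m)$.
- **Arbitrary sources.** Under a concavity condition that both of these measures satisfy, redundancy per copy converges to $I_{\mathrm{MMI}}$ on every system. This characterizes $I_{\mathrm{MMI}}$ (Theorem 3.6).

Our starting point is the volume method of Kong [12], who designed peer prediction mechanisms by measuring a joint distribution by the volume of its lower set. There the density is chosen and the information measure follows. We reverse the direction: the measure is Shannon's, and we ask what every density that produces it must look like.

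Unique information then becomes the volume of a difference of two lower sets. Changing a source by one bit moves its lower set by volume at most one. We arrange sources so that these one-bit changes form a random walk with a constant spectral gap. Two random sources must then have almost the same lower set, even though they are independent.

### 1.1 Related Work

Williams and Beer [22] introduce the framework, and Gutknecht, Wibral and Makkeh [7] recast it in terms of access structures. Harder et al. [8] propose the *identity property*, which asks that the redundancy of $X_1,X_2$ about $(X_1,X_2)$ be $I(X_1;X_2)$. Ince [9] weakens it to independent sources. Bertschinger et al. [3] satisfy it for two sources, and Kolchinsky [11] satisfies the weak form for any number of sources by giving up inclusion–exclusion. Mages, Anastasiadi and Rohner [17] instead keep non-negativity for any number of sources. Liardi et al. [14] survey the measures and their properties.

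The closest results are the impossibility theorem of Rauh et al. [19] and its strengthening by Matthias et al. [18]. The latter shows that non-negativity and re-encoding invariance exclude the weak identity property, and also the target chain rule. Lyu, Clark and Raviv [16] give related obstructions. Gutknecht [6] shows that non-negativity excludes a source chain rule. Each of these rules out an exact identity using a few sources. To our knowledge, none excludes the compromise above.

For two sources alone, non-negativity permits every redundancy from $0$ to $m$ in the copy gate; see Van Santen, Rosseel and Marinazzo [21]. Minimum mutual information appears in [2, 1]. Barrett [1] shows that several measures reduce to it for Gaussian systems with a scalar target.

We borrow three tools. Poincaré inequalities are a standard obstruction to $\ell_1$ embeddings (Linial, London and Rabinovich [15]), and our Fourier proof follows the approach of Khot and Naor [10]. Rossman's threshold theorem for monotone families of subspaces [20] is a related phenomenon. Section 3 also uses information-spectrum slicing [5] and the strong functional representation lemma of Li and El Gamal [13].

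### 1.2 Information Decomposition and Redundancy

Sources and targets take finitely many values, and logarithms have base two. We write
$$\imath(W)=-\log p(W),\qquad \imath(W|V)=-\log p(W|V),\qquad \imath(W;Y)=\imath(W)-\imath(W|Y),$$
and $x_+=\max\{x,0\}$. A superscript $m$ denotes $m$ independent copies of the whole system.

**Definition 1.1 (Redundancy measure).** A *redundancy measure* assigns a real number $I_\cap(W_1,\dots,W_k;Y)$ to every joint law of $(W_1,\dots,W_k,Y)$, $k\ge1$, so that:

1. it is symmetric in $W_1,\dots,W_k$;
2. $I_\cap(W;Y)=I(W;Y)$;
3. it is unchanged by deleting a source $W_i$ if another of the sources is a function of $W_i$;
4. it is unchanged by re-encoding any $W_i$, or $Y$, by a bijection of its support.

Items 1–3 come from the axioms of [22]. Item 4 is the re-encoding invariance that the impossibility theorems [19, 18] also use.

**Atoms.** Fix sources $X_1,\dots,X_n$. A *coalition* is a nonempty set $A\subseteq[n]$, and $X_A=(X_i)_{i\in A}$. An *access structure* is a nonempty family $\mathcal A$ of coalitions that is closed under supersets. By Möbius inversion [22, 7], there are unique numbers $\Pi(\mathcal A)$, the *atoms*, such that for all coalitions $A_1,\dots,A_k$,
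$$I_\cap(X_{A_1},\dots,X_{A_k};Y)=\sum_{\mathcal A\,\ni\, A_1,\dots,A_k}\Pi(\mathcal A).\tag{1}$$

**Definition 1.2 (Non-negative).** A redundancy measure is *non-negative* if all atoms of all systems are non-negative. This is also called local positivity.

The *unique information* of $W$ against $W'$ is
$$U(W,W')=I(W;Y)-I_\cap(W,W';Y).$$
Our two benchmarks are
$$I_{\min}=\sum_y p(y)\min_i D(P_{W_i|Y=y}\,\|\,P_{W_i}),\qquad I_{\mathrm{MMI}}=\min_i I(W_i;Y).$$
If the sources are functions of $Y$, then $I_{\min}=\mathbb E\min_i\imath(W_i)$.

## 2 Volume and Unique Information

This section expresses unique information as a volume and proves a Poincaré inequality for it. We then apply the inequality to the copy gate and construct densities that match the bound.

### 2.1 Volume Method

Order access structures by reverse inclusion, so that information available to more coalitions lies lower. Identify a coalition $A$ with the access structure of its supersets. Its lower set is then
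$$\downarrow X_A=\{\mathcal A: A\in\mathcal A\}.$$
When the atoms are non-negative, they form a density on this poset in the sense of [12]. Write $\mathrm{Vol}(S)=\sum_{\mathcal A\in S}\Pi(\mathcal A)$. For coalition variables $W,W',W_i$, equation (1) gives
$$\mathrm{Vol}(\downarrow W)=I(W;Y),\qquad \mathrm{Vol}\Big(\bigcap_i\downarrow W_i\Big)=I_\cap(W_1,\dots,W_k;Y),$$
$$\mathrm{Vol}(\downarrow W\,\setminus\downarrow W')=U(W,W').$$
These quantities depend only on the variables that appear in them. We may therefore compute them inside any larger system.

**Lemma 2.1.** *Let $I_\cap$ be non-negative. For all jointly distributed variables:*

*(a)* $0\le U(W,W')\le I(W;Y|W')$;

*(b)* $U(W,W'')\le U(W,W')+U(W',W'')$;

*(c)* $I(R;Y)-\sum_i U(R,W_i)\le I_\cap(W_1,\dots,W_k;Y)\le\min_i I(W_i;Y)$.

*Proof.* Take the variables in question as the sources. For (a), both $\downarrow W$ and $\downarrow W'$ lie in $\downarrow(W,W')$, so $U(W,W')\le I(W,W';Y)-I(W';Y)$. Part (b) is the triangle inequality for set differences. For (c), the set $\downarrow R$ is covered by $\bigcap_i\downarrow W_i$ and the sets $\downarrow R\,\setminus\downarrow W_i$, and the intersection lies in each $\downarrow W_i$. ∎

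### 2.2 A Poincaré Inequality for Volumes

For binary matrices of equal size, let $\chi_\Xi(M)=(-1)^{\sum_{a,b}\Xi_{ab}M_{ab}}$. The expectations below average over the *choice* of sources. Each value of $U$ is computed with that choice fixed.

**Lemma 2.2 (Poincaré inequality).** *Let $W_M$, $M\in\mathbb F_2^{r\times N}$, be coalition variables of one system whose atoms are non-negative. Let $M$, $u\in\mathbb F_2^r$ and $v\in\mathbb F_2^N$ be independent and uniform. Let $D$ be an independent random matrix with $\mathbb E\chi_\Xi(D)\ge-\eta$ for all $\Xi\ne0$, where $\eta\geq0$. Then*
$$\mathbb E\,U(W_M,W_{M+D})\le 2(1+\eta)\,\mathbb E\,U(W_M,W_{M+uv^\top}).$$

*Proof.* Fix an access structure $\mathcal A$, and let $f(M)$ be the indicator that $\mathcal A\in\,\downarrow W_M$. Expand $f=\sum_\Xi\hat f(\Xi)\chi_\Xi$. Since $f=f^2$, Parseval's identity gives, for any random $G$ independent of $M$,
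$$\mathbb E\,f(M)\big(1-f(M+G)\big)=\sum_{\Xi\neq0}\hat f(\Xi)^2\big(1-\mathbb E\chi_\Xi(G)\big).$$
For $G=D$, each factor $1-\mathbb E\chi_\Xi(G)$ is at most $1+\eta$. For $G=uv^\top$, each is at least $1/2$, because
$$\mathbb E(-1)^{u^\top\Xi v}=\Pr[\Xi v=0]=2^{-\operatorname{rank}\Xi}\le\tfrac12.$$
So the expression for $D$ is at most $2(1+\eta)$ times the expression for $uv^\top$. Multiply by $\Pi(\mathcal A)\ge0$ and sum over $\mathcal A$. ∎

### 2.3 Bounding Unique Information in the Copy Gate

We first bound the cost of one rank-one step. The argument is a counting version of the example in [19].

**Lemma 2.3.** *Suppose all systems with at most four sources have non-negative atoms. Let $b,b',C,E$ be independent, with $b,b'$ uniform in $\mathbb F_2^\ell$, and let $Y=(b,b',C,E)$. Then*
$$U\big((b,C),(b+b',C)\big)\le 2\ell/3.$$

*Proof.* Take the sources $b,\ b',\ b+b',\ C$, and put $W_1=(b,C)$, $W_2=(b',C)$, $W_3=(b+b',C)$. Any two of $b,b',b+b'$ are independent, uniform, and determine $(b,b')$. By re-encoding invariance, the six numbers $U(W_i,W_j)$ with $i\ne j$ have a common value $\theta$.

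Each $\downarrow W_i$ contains $\downarrow C$ and lies in $\downarrow(b,b',b+b',C)$. The difference of these two sets has volume $2\ell$. A point in exactly $s$ of the three sets $\downarrow W_i$ contributes to $s(3-s)\le2$ of the six numbers. Hence $6\theta\le 4\ell$. ∎

**Theorem 2.4.** *Let $m=r\ell$, and suppose all systems with at most $\max\{4,r2^r\}$ sources have non-negative atoms. Then in the $m$-bit copy gate,*
$$U(B_1,B_2)\le\tfrac43\,(1-2^{-r})\,\ell .$$

*Proof.* View $B_1,B_2$ as $r\times\ell$ binary matrices, and let $q=2^r$. For $M\in\mathbb F_2^{r\times r}$, put
$$W_M=B_1+MB_2.$$
Row $i$ of $W_M$ is row $i$ of $B_1$ plus $a^\top B_2$ for some $a\in\mathbb F_2^r$. Taking these $r2^r$ possible rows as sources makes every $W_M$ a coalition variable.

*Rank-one steps.* Let $u,v\neq0$, and choose an invertible $G$ with $Gu=e_1$. The matrix $GW_M$ is uniform and independent of $B_2$. Call its first row $b$ and its remaining rows $C$, and let $b'=v^\top B_2$. Then $GW_{M+uv^\top}=(b+b',C)$. Extending $v$ to a basis re-encodes $B_2$ as an independent pair $(b',E)$, and hence $Y$ as $(b,b',C,E)$.

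Lemma 2.3 now gives $U(W_M,W_{M+uv^\top})\le2\ell/3$. The value is $0$ if $u=0$ or $v=0$. Therefore
$$\mathbb E\,U(W_M,W_{M+uv^\top})\le(1-1/q)^2\cdot 2\ell/3.$$

*Invertible steps.* The multiplication maps of the field $\mathbb F_q$ form an additive group of $q$ matrices, all invertible except $0$. Let $D$ be uniform on its nonzero elements. A character sums to $q$ or to $0$ over the group, so $\mathbb E\chi_\Xi(D)\ge-1/(q-1)$.

Since $D$ is invertible, $(B_1,B_2)\mapsto(W_M,W_{M+D})$ is a bijection. Re-encoding invariance gives $U(W_M,W_{M+D})=U(B_1,B_2)$ for every $M$ and $D$. By Lemma 2.2,
$$U(B_1,B_2)\le 2\cdot\frac q{q-1}\cdot\Big(1-\frac1q\Big)^2\cdot\frac{2\ell}3=\frac43\Big(1-\frac1q\Big)\ell. \qquad ∎$$

**Corollary 2.5.** *Every non-negative redundancy measure satisfies, for every $m$,*
$$I_\cap\big(B_1,B_2;(B_1,B_2)\big)>m-\tfrac43.$$
*If non-negativity is required only for at most $n\ge4$ sources, then $U(B_1,B_2)<4m/(3r)$ whenever $r=\lfloor\frac12\log n\rfloor$ divides $m$.*

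*Proof.* For the first claim, take $r=m$ and $\ell=1$. For the second, note that $r2^r\le4^r\le n$. ∎

### 2.4 Constructing Densities

To show tightness we need densities of our own. The following lemma is the argument that Williams and Beer use for $I_{\min}$, stated in general form.

**Lemma 2.6.** *For each target law, let $(g_\theta)$ be a finite family of non-negative functions of the law of $(W,Y)$. Suppose that*

- $\sum_\theta g_\theta(W)=I(W;Y)$;
- $g_\theta(W')\le g_\theta(W)$ *whenever $W'$ is a function of $W$;*
- *re-encoding the target permutes the family.*

*Then $I_\cap=\sum_\theta\min_i g_\theta(W_i)$ is a non-negative redundancy measure, and*
$$U(W,W')=\sum_\theta\big(g_\theta(W)-g_\theta(W')\big)_+.$$

*Proof.* Definition 1.1 and the formula for $U$ follow directly. For $s>0$, the family $\mathcal A_{\theta,s}=\{A:g_\theta(X_A)\ge s\}$ is empty or an access structure. Let $\Pi(\mathcal A)$ be the sum over $\theta$ of the length of $\{s>0:\mathcal A_{\theta,s}=\mathcal A\}$. These non-negative numbers satisfy (1), so they are the atoms. ∎

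In particular, $I_{\min}$ and $I_{\mathrm{MMI}}$ are non-negative.

**Proposition 2.7.** *Some non-negative measure has $U(B_1,B_2)=2/3$ for $m=1$. Some non-negative measure has $U(B_1,B_2)>0.23$ for every $m$.*

*Proof.* We apply Lemma 2.6. For targets not mentioned below, we use the single function $I(W;Y)$.

*The case $m=1$.* A uniform target on four points has three partitions $F_1,F_2,F_3$ into two pairs. Use the six functions
$$\tfrac13 I(W;F_l),\qquad \tfrac13I(W;Y|F_l),\qquad l=1,2,3.$$
They sum to $I(W;Y)$ by the chain rule. In the copy gate, the partitions are $F_1=B_1$, $F_2=B_2$ and $F_3=B_1+B_2$. The source $B_1$ exceeds $B_2$ only on $\frac13I(W;F_1)$ and $\frac13I(W;Y|F_2)$, each time by $1/3$.

*General $m$.* Let $Y$ be uniform on $q^2$ points, where $q=2^m$. Let $S$ be a random set that contains $Y$ and contains each other point independently with probability $1/q$. Take $S$ independent of $W$ given $Y$. Use the function $I(W;S)$ together with the functions
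$$p(y,s)\,D(P_{W|Y=y}\,\|\,P_{W|S=s}),\qquad y\in s.$$
They are monotone by data processing, and they sum to $I(W;S)+I(W;Y|S)=I(W;Y)$.

Given $S=s$, the target is uniform on $s$. So for $W=B_i$ the divergence equals $\log|s|-\log(1+K_i)$, where $K_i$ counts the other points of $s$ that agree with $y$ in coordinate $i$. Under $p(y,s)$, the counts $K_1,K_2$ are independent $\mathrm{Binomial}(q-1,1/q)$ variables. With $a=(1-1/q)^{q-1}\in(1/e,1/2]$,
$$U(B_1,B_2)\ge\Pr[K_1=0,\ K_2\ge1]=a(1-a)>0.23. \qquad ∎$$

## 3 Characterizing Non-negative Decompositions

The copy gate is linear and uniform. We now drop both assumptions, in three steps.

- **Step 1: A reference source.** The lower set of a random hash of the target lies almost entirely inside that of every function of the target with enough information (Section 3.1).
- **Step 2: Sources determined by the target.** Using one hash for all sources bounds their redundancy from below (Section 3.2).
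- **Step 3: Arbitrary sources.** Revealing independent randomness turns a noisy source into a function of the target (Section 3.3).

### 3.1 Random Hashes as a Reference Source

Let $\mathcal Y$ be the support of $Y$. Let $T$ be a function of $Y$ such that $Y$ is uniform given each value of $T$. Let $j(T)$ be a non-negative integer that depends on $T$, and fix $J\ge1$ with $J\geq j(T)$ always. For a table $h:\mathcal Y\to\mathbb F_2^J$, define
$$R_h=\big(T,\ \text{the first } j(T)\text{ bits of }h(Y)\big).$$
We write $\mathbb E_h$ for the average over a uniformly random table.

**Lemma 3.1.** *Let $I_\cap$ be non-negative. Then*

*(a)* $\mathbb E_hH(R_h)\ge\mathbb E\min\{j(T)+\imath(T),\ \imath(Y)\}-1$;

*(b) for every function $X$ of $Y$,*
$$\mathbb E_hU(R_h,X)\le H(T)+4+\mathbb E\big(j(T)-\imath(X|T)\big)_+ .$$

**Proof outline.** Part (a) is a collision estimate. For (b), Lemma 2.2 shows that two independent hashes have at most two bits of unique information on average. We then relabel the target so that $X$ nearly determines one of the hashes. This relabelling does not change the distribution of the other hash. The full proof is in Appendix A.

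### 3.2 Sources Determined by the Target

**Theorem 3.2.** *Let $I_\cap$ be non-negative, and let $X_1,\dots,X_k$ be functions of $Y$. Put*
$$T=\big(p(Y),\lfloor\imath(X_1)\rfloor,\dots,\lfloor\imath(X_k)\rfloor\big).$$
*Then, with all three measures evaluated at $(X_1,\dots,X_k;Y)$,*
$$I_{\min}-k\big(H(T)+4\big)-3\ \le\ I_\cap\ \le\ I_{\mathrm{MMI}}.$$

*Proof.* The upper bound is Lemma 2.1(c). For the lower bound, note that $Y$ is uniform given $T$, and take
$$j(T)=\Big(\min_i\lfloor\imath(X_i)\rfloor-\lceil\imath(T)\rceil\Big)_+.$$
Since $p(x|t)\le\min\{1,p(x)/p(t)\}$, we have $\imath(X_i|T)\ge j(T)$ for every $i$. Lemma 3.1(b) gives $\mathbb E_hU(R_h,X_i)\le H(T)+4$.

Both $j(T)+\imath(T)$ and $\imath(Y)$ are at least $\min_i\imath(X_i)-2$. Lemma 3.1(a) therefore gives $\mathbb E_hH(R_h)\ge I_{\min}-3$. Apply Lemma 2.1(c) with $R=R_h$, use $I(R_h;Y)=H(R_h)$, and average over $h$. ∎

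The bound is informative when $p(Y)$ takes few values. For a uniform target, $H(T)\le k\log(1+\log|\mathcal Y|)$. Independent copies are the other main case.

**Corollary 3.3.** *Let $I_\cap$ be non-negative, and let $X_1,\dots,X_k$ be functions of $Y$. At $(X_1^m,\dots,X_k^m;Y^m)$,*
$$I_{\min}-O(\log m)\le I_\cap\le I_{\mathrm{MMI}},\qquad\text{and}\qquad I_\cap=m\min_iH(X_i)-O(\sqrt m).$$
*The implied constants depend only on the law of $(X_1,\dots,X_k,Y)$.*

*Proof.* Here $T$ is a function of the empirical distribution of $Y^m$, so $H(T)\le|\mathcal Y|\log(m+1)$. Each $\imath(X_i^m)$ is a sum of $m$ independent terms with mean $H(X_i)$. Hence
$$I_{\min}\ge m\min_iH(X_i)-\sum_i\sqrt{m\operatorname{Var}\imath(X_i)}. \qquad ∎$$

The order $\sqrt m$ is sharp. If $X_1,X_2$ are independent bits with the same nontrivial bias and $Y=(X_1,X_2)$, the central limit theorem gives $I_{\min}=mH(X_1)-\Theta(\sqrt m)$.

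For any pair with $Y=(X_1,X_2)$, the identity property asks for redundancy $I(X_1;X_2)$ per copy. Corollary 3.3 shows that non-negativity forces $\min\{H(X_1),H(X_2)\}$ in the limit, regardless of how the two sources depend on each other.

### 3.3 Arbitrary Sources

**Definition 3.4 (Concave, extensive).** A redundancy measure is *concave* if, whenever $K$ is independent of $Y$,
$$I_\cap\big((K,W_1),(K,W_2);Y\big)\ge\sum_\kappa p(\kappa)\,I_\cap^{\,\kappa}(W_1,W_2;Y),$$
where $I_\cap^{\,\kappa}$ is evaluated under the law given $K=\kappa$. It is *extensive* if for every system and every $m$,
$$I_\cap(X_1^m,\dots,X_k^m;Y^m)=m\,I_\cap(X_1,\dots,X_k;Y).$$

Concavity says that letting a public coin select the pair of channels gives at least the average redundancy. It is one inequality from the source chain rule of [6], required only for contexts independent of the target.

Both $I_{\min}$ and $I_{\mathrm{MMI}}$ are concave. The quantities they minimize average over $K$, and a minimum of averages is at least the average of the minima.

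**Fact 3.5 (Strong functional representation [13, Theorem 1]).** *For finite $X,Y$, there is a finite $K$ independent of $Y$ such that $X=f_K(Y)$ for some functions $f_\kappa$, and*
$$H(X|K)\le I(X;Y)+\log\big(I(X;Y)+1\big)+4.$$

**Theorem 3.6.** *Let $I_\cap$ be non-negative and concave. For arbitrary $X_1,\dots,X_k,Y$,*
$$I_\cap(X_1^m,\dots,X_k^m;Y^m)=m\min_iI(X_i;Y)-O(\sqrt m).$$
*Consequently, $I_{\mathrm{MMI}}$ is the only redundancy measure that is non-negative, concave and extensive.*

*Proof.* We first prove a bound for a single copy. Let $T=p(Y)$, let $j\ge0$ be a constant integer, and put
$$\Delta_i=\mathbb E\big(j-\imath(X_i;Y)\big)_+.$$
Fix $i$, write $X=X_i$, and take $K$ from Fact 3.5. Then
$$I(K;Y|X)=H(X|K)-I(X;Y)\le\log\big(I(X;Y)+1\big)+4.$$
For a fixed table $h$, Lemma 2.1(a,b) and concavity give
$$\begin{aligned}
U(R_h,X)&\le U\big(R_h,(K,R_h)\big)+U\big((K,R_h),(K,X)\big)+U\big((K,X),X\big)\\
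&\le 0+\sum_\kappa p(\kappa)\,U\big(R_h,f_\kappa(Y)\big)+I(K;Y|X).
\end{aligned}$$
The middle term uses $I(K,R_h;Y)=I(R_h;Y)$ and the fact that conditioning on $K$ does not change the law of $Y$. Average over $h$ and apply Lemma 3.1(b) to each $f_\kappa(Y)$:
$$\mathbb E_hU(R_h,X)\le H(T)+8+\log\big(I(X;Y)+1\big)+\mathbb E\big(j-\imath(X|K,T)\big)_+ .$$

Since $T$ is independent of $K$, we have $\imath(X|K,T)\ge\imath(X|K)-\imath(T)$. Also $x_+\le2^x$, so
$$\begin{aligned}
\mathbb E\big(\imath(X;Y)-\imath(X|K)\big)_+&\le\mathbb E\,\frac{p(X|Y)\,p(X|K)}{p(X)}\\
&\le\sum_{\kappa,y,x}p(\kappa)p(y)\frac{p(x|y)\,p(x|\kappa)}{p(x)}=1.
\end{aligned}$$
Thus $\mathbb E(j-\imath(X|K,T))_+\le\Delta_i+1+H(T)$.

Next, $\imath(Y)\ge\imath(X_1;Y)$ pointwise, so Lemma 3.1(a) gives $\mathbb E_hH(R_h)\ge j-\Delta_1-1$. Averaging Lemma 2.1(c) over $h$ yields
$$I_\cap(X_1,\dots,X_k;Y)\ge j-1-\Delta_1-\sum_i\Big(\Delta_i+2H(T)+\log\big(I(X_i;Y)+1\big)+9\Big).$$

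Apply this to $m$ copies with $j=\lfloor m\min_iI(X_i;Y)\rfloor$. Then $H(T)\le|\mathcal Y|\log(m+1)$ and $\Delta_i\le\sqrt{m\operatorname{Var}\imath(X_i;Y)}$. This proves the lower bound, and Lemma 2.1(c) gives the upper bound.

If $I_\cap$ is also extensive, divide by $m$ and let $m\to\infty$ to obtain $I_\cap=I_{\mathrm{MMI}}$. Conversely, $I_{\mathrm{MMI}}$ has all three properties. ∎

**Proposition 3.7.** *For any two of the properties non-negative, concave and extensive, some redundancy measure other than $I_{\mathrm{MMI}}$ has both.*

The proof is in Appendix B. Its last example also shows that Corollary 3.3 fails for noisy sources without a further assumption such as concavity.

## 4 Conclusion and Discussion

Reading a non-negative decomposition as a volume shows that the criticism of $I_{\min}$ applies to every such decomposition. Independent strings keep only a constant number of unique bits. When the target determines the sources, all non-negative decompositions have the same limit per copy. With concavity, the same holds for all systems. A redundancy measure that gives long independent strings a fixed fraction of unique information must therefore accept negative atoms.

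Three questions remain. The best constant in the copy gate is determined here only for $m=1$. We do not know whether the rate $1/\log n$ in Corollary 2.5 is optimal. Finally, Appendix B shows that a non-negative decomposition can distinguish a noisy source from a noiseless one at first order. It would be interesting to classify all such distinctions.

## Appendix A: Proof of Lemma 3.1

Let $\Omega_t\subseteq\mathcal Y$ be the set on which $T=t$, and let $N_t=|\Omega_t|$.

**Part (a).** Two independent uniform points of $\Omega_t$ receive the same $j(t)$-bit hash with probability at most $1/N_t+2^{-j(t)}$, on average over $h$. Shannon entropy is at least the negative logarithm of the collision probability. By Jensen's inequality,
$$\mathbb E_hH(R_h|T=t)\ge-\log\big(1/N_t+2^{-j(t)}\big)\ge\min\{j(t),\log N_t\}-1.$$
Average over $t$, add $H(T)=\mathbb E\,\imath(T)$, and use $\log N_T+\imath(T)=\imath(Y)$.

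**Part (b): comparing two hashes.** View a table as a $J\times|\mathcal Y|$ binary matrix, and take all the variables $R_h$ as sources. For fixed $u,v$, the variable $R_h$ is determined by $R_{h+uv^\top}$ and the single bit $v_Y$. Lemma 2.1(a) gives $U(R_h,R_{h+uv^\top})\le1$.

Apply Lemma 2.2 with $D$ uniform, so that $\eta=0$. For independent uniform tables $h,h'$, this gives
$$\mathbb E\,U(R_h,R_{h'})\le2.\tag{2}$$

**Aligning $X$ with a hash.** Give each $y\in\mathcal Y$ an independent uniform label $\xi(y)\in[0,1)$. Let $h'(y)$ be the first $J$ binary digits of $\xi(y)$, so that $h'$ is a uniform table.

For each $t$, fix an enumeration of $\Omega_t$ in which points with the same value of $X$ are consecutive. Let $\pi$ send the point of $\Omega_t$ with the $i$-th smallest label to the $i$-th point of this enumeration. The permutation $\pi$ preserves $T$ and the law of $Y$. Put $X'=X(\pi(Y))$. For every choice of labels, $(T,X')$ has the same law as $(T,X)$.

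The set $\{T=t,\ X'=x\}$ consists of $c=N_t\,p(x|t)$ points whose labels have fixed consecutive ranks within $\Omega_t$. These labels span an interval of expected length $(c-1)/(N_t+1)\le p(x|t)$. An interval of length $\lambda$ meets at most $2+\lambda2^{j(t)}$ dyadic intervals of length $2^{-j(t)}$, and this bounds the number of values that $R_{h'}$ takes on the set. By Jensen's inequality,
$$\begin{aligned}
\mathbb E_\xi H(R_{h'}|T,X')&\le\mathbb E\log\big(2+2^{j(T)}p(X|T)\big)\\
&\le\log3+\mathbb E\big(j(T)-\imath(X|T)\big)_+ .
\end{aligned}$$
Lemma 2.1(a) gives $U(R_{h'},X')\le H(R_{h'}|X')\le H(T)+H(R_{h'}|T,X')$. Hence
$$\mathbb E_\xi U(R_{h'},X')\le H(T)+2+\mathbb E\big(j(T)-\imath(X|T)\big)_+ .\tag{3}$$

**Undoing the relabelling.** Let $h$ be a uniform table independent of the labels. For fixed $h$ and $\pi$, the triples $(R_h,X;Y)$ and $(R_{h\circ\pi},X';\pi(Y))$ have the same law. Re-encoding the target gives
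$$U(R_h,X)=U(R_{h\circ\pi},X').$$
Given the labels, $h\circ\pi$ is still a uniform table. Therefore, by Lemma 2.1(b),
$$\mathbb E_hU(R_h,X)=\mathbb E_{h,\xi}U(R_h,X')\le\mathbb E\,U(R_h,R_{h'})+\mathbb E_\xi U(R_{h'},X').$$
Adding (2) and (3) completes the proof. ∎

## Appendix B: Proof of Proposition 3.7

**Non-negative and concave.** The measure $I_{\min}$ has both properties. It differs from $I_{\mathrm{MMI}}$ on the biased bits discussed after Corollary 3.3.

**Concave and extensive.** Take the measure $I(W_1\wedge\dots\wedge W_k;Y)$ of Griffith et al. [4], where $\wedge$ denotes the finest common function. It vanishes on the copy gate.

It is concave because the common function of $(K,W_1)$ and $(K,W_2)$ consists of $K$ and the common function under the law given $K$.

To see that it is extensive, join two points in the support of $(W_1,\dots,W_k)$ when they agree on some source. The common function is the connected component. For independent copies, we can move within one copy at a time, so the components are products of components.

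**Non-negative and extensive.** Define
$$g(W)=\sup_F\Big(I(F;W)-\tfrac12I(F;Y)\Big),$$
where $F$ ranges over finite variables that are independent of $W$ given $Y$. This quantity and its additivity are classical (compare [23]); we verify what we need.

If $W'$ is a function of $W$, then for each such $F$,
$$0\le I(F;W)-I(F;W')=I(F;W|W')\le I(Y;W|W')=I(W;Y)-I(W';Y).$$
Thus $g(W)$ and $I(W;Y)-g(W)$ are both monotone. Both vanish on constants, so both are non-negative. By Lemma 2.6,
$$I_\cap=\min_ig(W_i)+\min_i\big(I(W_i;Y)-g(W_i)\big)$$
is a non-negative redundancy measure.

For independent pairs $(W_1,Y_1)$ and $(W_2,Y_2)$, and any admissible $F$,
$$I(F;W_1,W_2)\le I(F;W_1)+I(F,Y_1;W_2),$$
$$I(F;Y_1,Y_2)=I(F;Y_1)+I(F,Y_1;Y_2).$$
The variable $F$ is admissible for the first pair, and $(F,Y_1)$ is admissible for the second. So $g$ is subadditive. Product choices of $F$ give the reverse inequality. Hence $g$ is additive and $I_\cap$ is extensive.

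Finally, let $Y$ be two uniform bits and let $X_1$ be the first bit. Let $X_2$ equal $Y$ with probability $1/2$ and an erasure symbol otherwise, independently of $Y$. Both sources carry one bit.

Since $I(F;X_1)\le\min\{1,I(F;Y)\}$, we have $g(X_1)=1/2$, attained at $F=X_1$. Since $I(F;X_2)=\frac12I(F;Y)$, we have $g(X_2)=0$. On $m$ copies, therefore, $I_\cap=m/2$, whereas $I_{\min}=I_{\mathrm{MMI}}=m$. ∎
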